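\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=25mm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Th]{Remark}

\def\al{\alpha}
\def\be{\beta}
\def\om{\omega}
\def\lm{\lambda}
\def\vp{\varphi}
\def\ep{\varepsilon}
\def\w{\wedge}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\HH{\mathbb{H}}
\def\CP{\mathbb{CP}}
\def\U{\mathrm{U}}
\def\SU{\mathrm{SU}}
\def\Sp{\mathrm{Sp}}
\def\Spin{\mathrm{Spin}}
\def\cC{\mathcal{C}}
\def\cL{\mathcal{L}}
\def\cN{\mathcal{N}}
\def\cQ{\mathcal{Q}}
\def\cU{\mathcal{U}}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[Deformed instantons on $T^*\CP^n$ without symmetry]{Deformed Hermitian Yang-Mills connections and deformed $\Spin(7)$-instantons on $T^*\CP^n$ without symmetry}
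\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Exceptional holonomy, deformed Donaldson-Thomas connections, hyperK\"ahler manifolds}
\subjclass[2010]{53C07, 53C26, 53C29}

\begin{abstract}
We classify the deformed Hermitian Yang-Mills connections on $T^*\CP^n$, $n\geq 2$, and the deformed $\Spin(7)$-instantons on $T^*\CP^2$, whose curvature is close at infinity to a parallel $2$-form of the Calabi metric. No symmetry is assumed, and all line bundles, phases and compatible complex structures are allowed. The solutions lie in one explicit family, which contains all the invariant ones. The hypothesis cannot be weakened to bounded curvature: we construct further solutions, including deformed $\Spin(7)$-instantons that are not holomorphic for any compatible complex structure. We also obtain global deformed $\Spin(7)$-instantons on the Bryant-Salamon manifold.
\end{abstract}

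\maketitle
\tableofcontents

\section{Introduction}

In this paper we classify deformed instantons on $T^*\CP^n$, $n\geq2$, equipped with Calabi's hyperK\"ahler metric \cite{Calabi}. We assume no symmetry, only that the curvature is close at infinity to a parallel $2$-form. We then show that the classification fails if the curvature is merely bounded. We start with the equations and with what is known about them.

Let $A$ be a unitary connection on a line bundle, and regard its curvature $F_A$ as a real $2$-form. On a K\"ahler manifold of complex dimension $N$, one calls $A$ deformed Hermitian Yang-Mills (dHYM) with phase $e^{i\theta}$ if
\begin{equation}
F_A^{0,2}=0,\qquad \mathrm{Im}\big(e^{-i\theta}(\om+iF_A)^N\big)=0 .
\end{equation}
On a $\Spin(7)$ manifold $(M^8,\Phi)$, one calls $A$ a deformed $\Spin(7)$-instanton if
\begin{equation}
\pi^4_7(F_A\w F_A)=0,\qquad \pi^2_7\big(F_A-\tfrac16*F_A^3\big)=0 .
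\end{equation}
These equations are the mirrors of the special Lagrangian and Cayley conditions \cite{LYZ,MMMS,LeeLeung,KY}. They belong to a single variational problem. View a $2$-form $F$ as a skew endomorphism and put $V(F)=\sqrt{\det(1+F)}$. We say that $A$ is \emph{minimising} if
\[
\int\big(V(F_A+da)-V(F_A)\big)\vol\geq0
\]
for every compactly supported $1$-form $a$. On a hyperK\"ahler manifold both kinds of deformed instantons are minimising, see Section \ref{sec:prelim}.

Fowdar \cite{Fowdar} found the $\SU(3)$-invariant solutions of both equations on $T^*\CP^2$ by integrating the resulting ODEs. He treated three K\"ahler forms $\om_1,\om_2,\om_3$ and the three associated $\Spin(7)$-structures. For generic data he obtained $2$ dHYM connections for $\om_1$ and $4$ for each of $\om_2,\om_3$, and he observed that all the invariant deformed $\Spin(7)$-instantons are dHYM for some compatible complex structure. Since then Correa \cite{Correa} has constructed cohomogeneity one dHYM connections on canonical bundles of flag manifolds, and Alonso-Madnick-Windes \cite{AMW} have classified the invariant abelian solutions of the undeformed equations on $T^*\CP^2$. Without symmetry, there are rigidity theorems for undeformed instantons on asymptotically conical manifolds due to Papoulias \cite{Papoulias} and Madnick-Windes \cite{MW}. These need faster decay than the Calabi metric has, cf.\ \cite[Section 1]{AMW}. We know of no earlier result on non-invariant solutions of the deformed equations on $T^*\CP^n$.

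\medskip
\textbf{Statement of main results.}
Let $M=T^*\CP^n$ with $n\geq2$. Its parallel $2$-forms are $\om_\xi=\sum\xi_a\om_a$ with $\xi\in\R^3$, and for a unit vector $u$ the form $\om_u$ is K\"ahler for a complex structure $J_u$. There is a distinguished unit vector $u_0$, for which the zero section is $J_{u_0}$-holomorphic. We write $c>0$ for the size of the zero section, and we label the line bundles $L_k$, $k\in\Z$, so that $[F_A]=(k/c)[\om_{u_0}]$. When $n=2$, each unit vector $v$ gives a $\Spin(7)$-structure
\[
\Phi_v=\tfrac12(\om_1^2+\om_2^2+\om_3^2)-\om_v^2 .
\]
In \cite{Fowdar}, $u_0$ is the first coordinate vector and $k$ has the opposite sign. Let
\begin{equation}
\cU_k=\R^3\setminus\{su_0 : s\in\R,\ c(1-s^2)+2ks\leq0\},
\end{equation}
which is the complement of two rays. We denote the operator norm of a matrix by $\|\cdot\|$.

\begin{Th}\label{thm:family}
For each $\xi\in\cU_k$ and each traceless Hermitian $(n+1)\times(n+1)$ matrix $Y$ with $|\xi|\,\|Y\|<1$, formula \eqref{eq:Ap} defines a minimising connection $A_{\xi,Y}$ on $L_k$ with bounded curvature. No two of them are gauge equivalent. Moreover:
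\begin{enumerate}
\item $A_{\xi,Y}$ is $\om_u$-dHYM if and only if $\xi\in\R u$. If $\xi=\tan(\al/2)u$ with $|\al|<\pi$, then its phase is $e^{in\al}$.
\item For $n=2$, $A_{\xi,Y}$ is a deformed $\Spin(7)$-instanton for $\Phi_v$ if and only if either $\xi\in\R v$, or $|\xi|=1$ and $\xi\perp v$.
\end{enumerate}
\end{Th}

Our main theorem is the converse. It applies in particular to the dHYM connections for every $\om_u$ and every phase, and to the deformed $\Spin(7)$-instantons for every $\Phi_v$.

\begin{Th}\label{thm:main}
Let $A$ be a minimising connection on $L_k\to T^*\CP^n$.
\begin{enumerate}
\item For each $\xi_0\in\R^3$ there is $\ep=\ep(n,\xi_0)>0$ with the following property. If $\limsup|F_A-\om_{\xi_0}|<\ep$ at infinity, then $A$ is gauge equivalent to one of the connections $A_{\xi,Y}$.
\item The following are equivalent: \textup{(a)} $F_A$ is $\SU(n+1)$-invariant; \textup{(b)} $|F_A-\om_\xi|\to0$ at infinity for some $\xi\in\R^3$; \textup{(c)} $A$ is gauge equivalent to $A_{\xi,0}$ for some $\xi\in\cU_k$. The vector $\xi$ in \textup{(b)} and \textup{(c)} is the same.
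\end{enumerate}
\end{Th}

No rate of convergence is assumed, and $F_A$ may be arbitrarily large on a compact set. We call a connection satisfying (b) \emph{asymptotically parallel}. The next result gives the counts of \cite{Fowdar} in all dimensions, for all compatible structures and without a genericity assumption.

\begin{Th}\label{thm:count}
Consider the asymptotically parallel, or equivalently the invariant, connections on $L_k$ up to gauge.
\begin{enumerate}
\item The number of $\om_{u_0}$-dHYM connections with phase $e^{i\theta}$ is $n$, unless $\theta\equiv n(\arctan(k/c)+\pi/2)$ mod $\pi$, when it is $n-1$. For $u\neq\pm u_0$ the number of $\om_u$-dHYM connections is $2n$, unless $\theta\in\pi\Z$, when it is $2n-1$.
\item For $n=2$, the deformed $\Spin(7)$-instantons for $\Phi_v$ are parametrised by the disjoint union of an open interval and a circle, unless $v\perp u_0$. If $v\perp u_0$, one point is removed from the circle when $k\neq0$, and two points when $k=0$.
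\end{enumerate}
\end{Th}

Part (2) corrects the list of components in \cite[Theorem 1.2]{Fowdar}, see Remark \ref{rem:compare}. It is natural to ask whether Theorem \ref{thm:main} (1) holds with $\ep=\infty$, that is, whether every deformed instanton with bounded curvature belongs to the family. This is false.

\begin{Th}\label{thm:exotic}
Let $k\in\Z$ and let $u,v$ be unit vectors.
\begin{enumerate}
\item For every $n\geq2$, $L_k$ carries a one-parameter family of $\om_u$-dHYM connections with phase $1$ and bounded curvature, none of which is gauge equivalent to any $A_{\xi,Y}$. Their curvatures are distinct but all asymptotic to each other.
\item For $n=2$, $L_k$ carries deformed $\Spin(7)$-instantons for $\Phi_v$ with bounded curvature which are not holomorphic for any of the complex structures $J_w$. In particular they are not dHYM for any $\om_w$.
\end{enumerate}
\end{Th}

We do not describe all solutions with bounded curvature, and our constant $\ep$ is not explicit. Finally, \cite[Theorem 1.3]{Fowdar} gives deformed instantons on a cone with holonomy $\Spin(7)$, and existence on the complete metric is left open there. A short argument settles this.

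\begin{Th}\label{thm:BS}
The spinor bundle of $S^4$, with its complete Bryant-Salamon metric of holonomy $\Spin(7)$, carries a $3$-parameter family of smooth non-flat deformed $\Spin(7)$-instantons.
\end{Th}

Several of our tools are borrowed. The spinor calibrations come from \cite{MMMS} and \cite{KY}. The construction extends the reduction of the dHYM equation on surfaces to a Monge-Amp\`ere equation \cite{JY}. For $|\xi|=1$ it produces space-filling $(B,A,A)$-branes, cf.\ \cite{Sisak}, and $A_{0,0}$ is the hyper-holomorphic connection of \cite{Hitchin}, up to scale. The decay estimate is a three-annulus argument with integrable deformations in the style of \cite{AA,CT}, and our use of the $\partial\bar\partial$-lemma is modelled on \cite{CH}.

\medskip
\textbf{Organisation of paper.}
Section \ref{sec:prelim} contains the linear algebra. In Section \ref{sec:family} we construct the connections $A_{\xi,Y}$. In Section \ref{sec:class} we prove Theorems \ref{thm:main} and \ref{thm:count}, by showing that a minimising connection converges quickly to a member of the family and then comparing their volumes. In Section \ref{sec:exotic} we show that the linearised equation acquires a new slowly growing solution for suitable large $Y$, and we deduce Theorem \ref{thm:exotic}. Section \ref{sec:BS} proves Theorem \ref{thm:BS}.

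\section{Preliminaries}\label{sec:prelim}

In this section $M$ is a simply connected hyperK\"ahler manifold of real dimension $m=4n$. We identify $2$-forms and skew endomorphisms by $F(x,y)=g(Fx,y)$, so that $\om_\xi$ corresponds to $J_\xi=\sum\xi_aJ_a$. We normalise $d^c=d^c_u$ so that the $\om_u$-trace of $dd^c\vp$ is $\Delta\vp=\tr\nabla^2\vp$.

\medskip
\textbf{Calibrations.}
In a suitable orthonormal frame $F=\sum\tan\theta_j\,e^{2j-1}\w e^{2j}$ with $|\theta_j|<\pi/2$. Then $V(F)=\prod\sec\theta_j$, and Clifford multiplication by $e^F=\sum F^j/j!$ is
\[
e^F=V(F)\,\Gamma(F),\qquad \Gamma(F)=\exp\Big(\sum\theta_je_{2j-1}e_{2j}\Big)\in\Spin(m).
\]
The element $\Gamma(F)$ covers the rotation $O(F)=(1+F)(1-F)^{-1}$.

We call a function $\cC(F)$ a \emph{calibration} if $\cC\leq V$ and $\cC(F)\vol=\sum F^j\w\psi_j$ for parallel forms $\psi_j$. By Stokes' theorem, the integral of $\cC(F_A)$ is unchanged by compactly supported variations of $A$. Hence $A$ is minimising if $\cC(F_A)=V(F_A)$. Any two parallel unit spinors $\eta,\eta'$ give a calibration, since
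\begin{equation}\label{eq:cal}
V(F)-\mathrm{Re}\la e^F\eta,\eta'\ra=\tfrac12V(F)\,|\Gamma(F)\eta-\eta'|^2 .
\end{equation}

For each unit $u$ let $\eta_u$ be a parallel unit pure spinor of $J_u$, so that $x\cdot J_ux\cdot\eta_u=i\eta_u$ for all unit vectors $x$. It is fixed by $\Sp(n)$, and an element of $\Spin(m)$ that fixes it covers a rotation commuting with $J_u$. If $F$ commutes with $J_u$, take $e_{2j}=J_ue_{2j-1}$ and put $\Theta_u(F)=\sum\theta_j$. Then
\[
\Gamma(F)\eta_u=e^{i\Theta_u(F)}\eta_u,\qquad (\om_u+iF)^{2n}=V(F)e^{i\Theta_u(F)}\om_u^{2n}.
\]
Thus $A$ is $\om_u$-dHYM exactly when $F_A$ commutes with $J_u$ and $\Theta_u(F_A)$ is a constant, congruent to $\theta$ mod $\pi$. By \eqref{eq:cal}, such a connection is minimising.

For a $\Spin(7)$-structure $\Phi$, Kawai-Yamamoto \cite[Theorem 1.3]{KY} prove that
\begin{equation}\label{eq:cayley}
\cC_\Phi(F):=1-\tfrac12\la F^2,\Phi\ra+\tfrac1{24}*F^4\quad\text{satisfies}\quad|\cC_\Phi(F)|\leq V(F),
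\end{equation}
with equality exactly when $F$ solves the deformed $\Spin(7)$-instanton equations. So deformed $\Spin(7)$-instantons are minimising too.

\medskip
\textbf{Forms of type $\xi$.}
Write $\xi=su$ with $s\geq0$ and $|u|=1$, put $\al=2\arctan s\in[0,\pi)$, and complete $u$ to an oriented orthonormal basis $u,u',u''$. We use this notation throughout. Note that $O(\om_\xi)=e^{\al J_u}$.

We say that $F$ has \emph{type} $\xi$ if at each point there are an orthonormal quaternionic basis $e_1,\dots,e_n$ and angles $\theta_j,\theta_j'\in(-\pi/2,\pi/2)$ with $\theta_j+\theta'_j=\al$, such that
\[
F=\tan\theta_j\,J_u\ \text{ on }\ \mathrm{span}(e_j,J_ue_j),\qquad F=\tan\theta_j'\,J_u\ \text{ on }\ \mathrm{span}(J_{u'}e_j,J_{u''}e_j).
\]
Type $0$ means that $F$ commutes with $J_1,J_2,J_3$, that is, $F$ is hyper-holomorphic. With $\eta_1,\eta_2,\eta_3$ the pure spinors of $J_1,J_2,J_3$, put
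\[
W_\xi(F)=\tfrac16V(F)\sum_{a=1}^3|\Gamma(F)\eta_a-\Gamma(\om_\xi)\eta_a|^2,\qquad \mathbf t(F)=\big(\la F,\om_a\ra\big)_{a=1}^3\in\R^3 .
\]
By \eqref{eq:cal}, $V-W_\xi$ is a calibration. If $F$ commutes with $J_w$ for a unit vector $w$, then $\mathbf t(F)\in\R w$.

\begin{Lemma}\label{lem:type}
Let $F$ be a $2$-form at a point.
\begin{enumerate}
\item If $F$ has type $\xi$, then $W_\xi(F)=0$, $\Theta_u(F)=n\al$, and $\mathbf t(F)=\lm u$ with $\lm\geq2ns$. If $\xi=0$ then $\mathbf t(F)=0$.
\item If $W_\xi(F)=0$, then $e^{-\al J_u}O(F)$ commutes with $J_1,J_2,J_3$, the form $F$ commutes with $J_u$, and $\Theta_u(F)\in n\al+\pi\Z$. If moreover $\Theta_u(F)=n\al$, then $F$ has type $\xi$.
\item Let $s>0$ and $\om'=\cos\al\,\om_u+\sin\al\,F$. If $F$ has type $\xi$, then $\om'$ is a positive $(1,1)$-form for $J_u$. If $(\om',\om_{u'},\om_{u''})$ is the triple of an $\Sp(n)$-structure, then $F$ has type $\xi$.
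\item Let $n=2$ and let $F$ have type $\xi$. Then $|\cC_{\Phi_v}(F)|=V(F)$ if and only if either $\xi\in\R v$, or $|\xi|=1$ and $\xi\perp v$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Since $\theta_j-\al/2=-(\theta'_j-\al/2)$, the element $\Gamma(\om_\xi)^{-1}\Gamma(F)$ is the exponential of an element of $\mathfrak{sp}(n)$, so it fixes each $\eta_a$. The claims about $\mathbf t$ follow from
\[
\tan\theta_j+\tan\theta'_j=\frac{2\sin\al}{\cos\al+\cos(\theta_j-\theta_j')}\geq2s .
\]

(2) The element $\Gamma(\om_\xi)^{-1}\Gamma(F)$ fixes each $\eta_a$, which gives the first claim. Hence $O(F)$ and $F$ commute with $J_u$. Where $F=\tan\theta\,J_u$, we have $e^{-\al J_u}O(F)=e^{(2\theta-\al)J_u}$. As $J_{u'}$ is antilinear, it maps this eigenspace to the one with angle $\theta'\equiv\al-\theta$ mod $\pi$. So $F$ has the above normal form, but with $\theta_j+\theta_j'\in\{\al,\al-\pi\}$. The remaining claims follow.

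(3) If $F$ commutes with $J_u$, then $\om'=J_uH$, where $H$ is Hermitian with eigenvalues $\cos(\al-\theta)/\cos\theta$. Such a number is positive exactly when $\theta\in(\al-\pi/2,\pi/2)$. The map $\theta\mapsto\al-\theta$ preserves this interval and inverts the eigenvalue. This proves the first claim. For the second, the forms $\om_{u'},\om_{u''}$ determine $J_u$, so $\om'$ is a positive $(1,1)$-form for $J_u$ and the new metric is $g(H\cdot,\cdot)$. The new second complex structure is $H^{-1}J_{u'}$. It squares to $-1$, so $J_{u'}H=H^{-1}J_{u'}$. Thus $J_{u'}$ exchanges the eigenspaces with angles $\theta$ and $\al-\theta$.

(4) Put $\lm_j=\tan\theta_j$ and $\lm'_j=\tan\theta'_j$, and let $\be$ be the angle between $u$ and $v$. Consider the four planes in the normal form of $F$. The form $\Phi_v$ takes the value $1$ on the sum of two of them with the same index $j$, and $-\cos2\be$ on the sum of two with different indices. Hence
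\[
\cC_{\Phi_v}(F)=(1-\lm_1\lm_1')(1-\lm_2\lm_2')+\cos2\be\,(\lm_1+\lm_1')(\lm_2+\lm_2')=V(F)(1-2\sin^2\al\sin^2\be).
\]
This equals $\pm V(F)$ exactly when $\sin^2\al\sin^2\be\in\{0,1\}$.
\end{proof}

\section{A family of deformed instantons on $T^*\CP^n$}\label{sec:family}

In this section we prove Theorem \ref{thm:family}, using the description of the Calabi metric as a hyperK\"ahler quotient \cite{HKLR}.

\medskip
\textbf{The Calabi metric.}
Complex matrices act on $\HH^{n+1}$ from the left. They commute with the operators $J_\xi q=-q\xi$, where $\xi\in\R^3=\mathrm{Im}\,\HH$. The scalars $\U(1)$ have moment map $\la\mu(q),\xi\ra=\frac12\la J_\xi q,iq\ra$, and
\[
M=\cN/\U(1),\qquad \cN=\mu^{-1}(cu_0).
\]
The form $\om_\xi$ pulls back to $d\lm_\xi$ on $\cN$, where $\lm_\xi=\frac12\la J_\xi q,dq\ra$. Connections on $L_k$ are the $\U(1)$-invariant $1$-forms $A$ on $\cN$ with $A(iq)=k$. Since $M$ is simply connected, they are determined up to gauge by their curvature.

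For a unit vector $u$, split $\HH^{n+1}=\mathbb V_+\oplus\mathbb V_-$ so that $i=\pm J_u$ on $\mathbb V_\pm$, and write $q=z+w$ accordingly. Complex matrices preserve this splitting, and $J_{u'}$ exchanges the summands. We have
\[
\la\mu,u\ra=\tfrac12(|z|^2-|w|^2),\qquad\la\mu,u'\ra=\la J_{u'}z,iw\ra ,
\]
and likewise for $u''$. So if $u\neq\pm u_0$, then $z$ and $w$ never vanish on $\cN$. If $u=u_0$, then $z$ never vanishes and $Z=\{w=0\}$ is the zero section. For $u=-u_0$ the roles of $z$ and $w$ are reversed.

\medskip
\textbf{The connections.}
Let $\cQ$ be the set of pairs $p=(\xi,Y)$ with $\xi\in\R^3$, $Y$ traceless Hermitian and $|\xi|\,\|Y\|<1$. For $\tau\in\R$ with $|\xi|\,|\tau|<1$, define a Hermitian matrix and a skew endomorphism of $\HH^{n+1}$ by
\[
Y_\tau=(Y+\tau)(1+|\xi|^2\tau Y)^{-1},\qquad \hat F_\tau=(J_\xi+iY_\tau)(1+J_\xi\, iY_\tau)^{-1}.
\]
We have $|\xi|\,\|Y_\tau\|<1$, so these are smooth in $(p,\tau)$. On $\cN$ we set
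\begin{equation}\label{eq:Ap}
A_p=\tfrac12\la\hat F_{\tau(q)}\,q,dq\ra,\qquad\text{where $\tau(q)$ solves}\quad\tfrac12\la\hat F_\tau q,iq\ra=k .
\end{equation}
We write $F_p$ for the curvature of $A_p$.

\begin{Prop}\label{prop:family}
Let $p=(\xi,Y)\in\cQ$. Then \eqref{eq:Ap} defines a connection on $L_k$ over $M\setminus Z$, and over all of $M$ if $\xi\in\cU_k$. It depends smoothly on $p$, and $F_p$ has type $\xi$.
\end{Prop}

\begin{proof}
On $\mathbb V_\pm$ we have $\hat F_\tau=J_u(s\pm Y_\tau)(1\mp sY_\tau)^{-1}$, and $\partial_\tau Y_\tau>0$. Hence $\la\hat F_\tau q,iq\ra$ has positive derivative in $\tau$. So $\tau$ is unique and smooth in $(p,q)$ wherever it exists.

If $\xi=0$, then $\tau=(2k-\la Yq,q\ra)/|q|^2$. Let $\Pi$ be the orthogonal projection onto the horizontal space, which is the orthogonal complement of the quaternionic line through $iq$. Then
\begin{equation}\label{eq:hh}
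F_{0,Y}=\Pi\, i(Y+\tau)\,\Pi ,
\end{equation}
and this commutes with $J_1,J_2,J_3$.

Now let $s>0$, and put $H=(1+sY)(1-sY)^{-1}$ and $t=(1+s\tau)/(1-s\tau)\in(0,\infty)$. Then $(1+sY_\tau)(1-sY_\tau)^{-1}=tH$. Let $\phi$ be the operator $(tH)^{\pm1/2}$ on $\mathbb V_\pm$. Using $\cos\al=\frac{1-s^2}{1+s^2}$ and $\sin\al=\frac{2s}{1+s^2}$, we find
\begin{equation}\label{eq:phi}
\cos\al\,J_u+\sin\al\,\hat F_\tau=J_u\phi^2,\qquad \phi J_{u'}\phi=J_{u'},\qquad \phi J_{u''}\phi=J_{u''}.
\end{equation}
The equation for $\tau$ therefore reads
\begin{equation}\label{eq:t}
\tfrac12\big(t\la Hz,z\ra-t^{-1}\la H^{-1}w,w\ra\big)=c':=c\la u_0,u\ra\cos\al+k\sin\al .
\end{equation}
It has a solution if $z,w\neq0$. If $u=\pm u_0$, it has a solution on $Z$ exactly when $\pm c'>0$, which is the condition $\xi\in\cU_k$.

By \eqref{eq:phi} and \eqref{eq:t}, the equivariant map $\Psi(q)=\phi q$, with $t=t(q)$, takes values in a level set $\mu^{-1}(\zeta')\setminus\{0\}$. Its derivative is $d\Psi=\phi\,dq-\frac{dt}{2t}J_u\,i\phi q$. Hence
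\[
\Psi^*\lm_u=\cos\al\,\lm_u+\sin\al\,A_p,\qquad \Psi^*\lm_{u'}=\lm_{u'}+\la\zeta',u''\ra\frac{dt}{2t},\qquad \Psi^*\lm_{u''}=\lm_{u''}-\la\zeta',u'\ra\frac{dt}{2t}.
\]
So the hyperK\"ahler triple of the quotient at level $\zeta'$ pulls back to $(\cos\al\,\om_u+\sin\al\,F_p,\om_{u'},\om_{u''})$. As $\om_{u'}$ is non-degenerate, the induced map of quotients is a local diffeomorphism. Lemma \ref{lem:type} (3) now shows that $F_p$ has type $\xi$.
\end{proof}

\textbf{Asymptotics.}
Let $M_0=(\mu^{-1}(0)\setminus\{0\})/\U(1)$ be the asymptotic cone, with metric $g_0$, radius $r=|q|$, Euler field $E=r\partial_r$ and link $\Sigma$. The link is a simply connected homogeneous $3$-Sasakian manifold. It is not a round sphere, and $M_0$ has holonomy $\Sp(n)$. Every Killing field of $\Sigma$ is triholomorphic modulo the fields $J_\xi E$, and the triholomorphic ones inject into the Killing fields of $\Sigma/\Sp(1)=\mathrm{Gr}_2(\C^{n+1})$, see \cite[Chapter 13]{BG}. So the Killing fields of $\Sigma$ are
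\begin{equation}\label{eq:killing}
J_\xi E+X_Y,\qquad \xi\in\R^3,\quad iY\in\mathfrak{su}(n+1),
\end{equation}
where $X_Y$ is induced by $iY$.

Using the splitting for $u_0$, we identify $M_0$ with $M\setminus Z$ by $z+w\mapsto t^{-1}z+tw$, where $t>0$ solves $t^{-2}-t^2=4c/r^2$. We put $r=0$ on $Z$. The level sets of $r$ are the orbits of $\SU(n+1)$. A superscript $0$ denotes the objects on $M_0$ obtained by setting $c=k=0$ in the above formulae. The forms $F_p^0$ are homogeneous, with $|F^0_p|$ of degree $0$.

\begin{Lemma}\label{lem:asym}
\begin{enumerate}
\item The differences $g-g_0$, $\om_\xi-\om^0_\xi$ and $F_p-F^0_p$ are $O(r^{-2})$, locally uniformly in $p$. The same holds for their derivatives in $p$, and each space derivative gains a factor $r^{-1}$.
\item We have $F^0_{\xi,0}=\om^0_\xi$. The derivative of $p\mapsto F_p^0$ at $(\xi_0,0)$ is
\[
\ell(\dot\xi,\dot Y)=\tfrac12\,d\big(J_{\dot\xi}E+(1+|\xi_0|^2)X_{\dot Y}\big)^\flat .
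\]
\item The map $p\mapsto F^0_p$ is injective on $\cQ$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The formulae make sense for real $k$, and on $\{1\leq r\leq2\}$ they are smooth in $(c,k,p)$ near $c=k=0$. Rescaling $\{R\leq r\leq 2R\}$ to this region replaces $(c,k)$ by $(c,k)/R^2$.

(2) If $Y=0$ and $c=k=0$, then $\tau=0$. To first order in $Y$ we have $\hat F_\tau=J_\xi+(1+|\xi|^2)\,i(Y+\tau)$, and the equation for $\tau$ says that $i(Y+\tau)q$ is the horizontal lift of $X_Y$.

(3) By Lemma \ref{lem:type} (1), $F^0_p$ determines $\xi$. It also determines $A^0_p=\frac12\iota_EF^0_p$. If $\xi=0$, this is $\frac12X_Y^\flat$, which determines $Y$. If $\xi\neq0$, then \eqref{eq:phi} and \eqref{eq:t} give
\[
(\cos\al\,\lm_u+\sin\al\,A_p^0)(J_uq)=\tfrac12|\phi q|^2=\big(\la Hz,z\ra\la H^{-1}w,w\ra\big)^{1/2}.
\]
Since $n\geq2$, any two unit vectors $z$ can be completed to points of $\mu^{-1}(0)$ by the same $w$. So $H$ is determined up to a positive factor, and $Y$ up to replacing it by some $Y_\tau$. As $\tr Y_\tau$ is strictly increasing, the traceless $Y$ is unique.
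\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:family}]
By Proposition \ref{prop:family} and Lemma \ref{lem:type} (1), $A_p$ is calibrated by $V-W_\xi$, so it is minimising. By Lemma \ref{lem:asym}, the curvatures are bounded and pairwise distinct. Part (1) follows from Lemma \ref{lem:type} (1): if $\xi\notin\R u$, then $\mathbf t(F_p)\notin\R u$, so $F_p$ does not commute with $J_u$. Part (2) follows from Lemma \ref{lem:type} (4) and \eqref{eq:cayley}.
\end{proof}

\section{Classification of minimising connections}\label{sec:class}

In this section we prove Theorems \ref{thm:main} and \ref{thm:count}. We begin with the linear problem on the cone. A homogeneous form has \emph{rate} $\nu$ if its norm has degree $\nu$. We fix $\xi_0$ and the corresponding map $\ell$ of Lemma \ref{lem:asym}, which is injective.

\begin{Lemma}\label{lem:maxwell}
There is $\kappa>0$ such that every exact and coclosed $2$-form on an annulus in $M_0$ can be written as $\ell(x)+f_++f_-$. Here $f_+$ is a series of homogeneous forms with rates at least $\kappa$, and $f_-$ is a series of homogeneous forms with rates at most $-m$. Terms of different rates are $L^2$-orthogonal on each level set of $r$.
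\end{Lemma}

\begin{proof}
Write the form as $da$, where $a=a(r)$ is a family of $1$-forms on $\Sigma$. It is coclosed if and only if
\[
d_\Sigma^*a'=0,\qquad a''+(m-3)r^{-1}a'=r^{-2}d^*_\Sigma d_\Sigma a .
\]
So the exact part of $a$ is independent of $r$ and can be dropped. Expand $a$ in coclosed eigenforms $\be$ of the Hodge Laplacian of $\Sigma$, with eigenvalues $\lm$. The solutions are $d(r^{\nu+2}\be)$, of rate $\nu$, where $(\nu+2)(\nu+m-2)=\lm$.

Since $\mathrm{Ric}_\Sigma=(m-2)g_\Sigma$, the Bochner formula gives $\lm\geq2(m-2)$, with equality exactly for Killing forms. Hence the two roots satisfy $\nu_+\geq0$ and $\nu_-=-m-\nu_+\leq-m$. By \eqref{eq:killing}, the solutions of rate $0$ are the forms $\ell(x)$. Solutions with orthogonal $\be$ are orthogonal on each level set. The two solutions with the same $\be$ are orthogonal too, because $(\nu_++2)(\nu_-+2)+\lm=0$.
\end{proof}

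Let $D_j=\{2^j<r<2^{j+2}\}$ and $\|f\|_j^2=\int_{D_j}|f|^2r^{-m}\vol_{g_0}$.

\begin{Prop}\label{prop:decay}
There are $\ep_0,C>0$, depending only on $n$ and $\xi_0$, with the following property. If $A$ is minimising and $\limsup|F_A-\om_{\xi_0}|<\ep\leq\ep_0$, then there is $p\in\cQ$ with $|p-(\xi_0,0)|\leq C\ep$ and
\[
\|F_A-F_p\|_j=O(2^{-(m-1)j}).
\]
\end{Prop}

\begin{proof}
Let $B\subset\cQ$ be the closed ball of radius $\rho$ about $p_0=(\xi_0,0)$. We choose in turn a large integer $N$, small numbers $\delta,\rho,\ep_0$, and a large integer $j_0$. We work in $\{r>2^{j_0}\}$ with the metric $g_0$. Constants $C$ depend only on $n$ and $\xi_0$, and constants $C_N$ may also depend on $N$. By Lemma \ref{lem:asym} we may assume that
\begin{equation}\label{eq:strict}
|F_{p'}-F_p-\ell(p'-p)|\leq\delta|p'-p|\qquad\text{for }p,p'\in B .
\end{equation}

\emph{Step 1: the equation for the difference.} Differentiating $V=\exp(\frac12\tr\log(1+F))$ twice gives
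\begin{equation}\label{eq:hess}
D^2V(\om_\xi)(f,f)=(1+|\xi|^2)^{n-2}\big(|f|^2+\tfrac12\la f\w f,\om_\xi^2\ra\big).
\end{equation}
Let $p\in B$ and $f=F_A-F_p$, which is exact. Both connections are minimising on our region. Subtracting their Euler-Lagrange equations gives
\[
\int\!\!\int_0^1D^2V(F_p+tf)(f,db)\,dt\vol_g=0
\]
for all compactly supported $b$. The coefficients are uniformly close to those of \eqref{eq:hess} for $g_0$ and $\om^0_{\xi_0}$. The second term of \eqref{eq:hess} contributes nothing, by Stokes' theorem. So we may assume that
\begin{equation}\label{eq:almost}
\Big|\int\la f,db\ra\Big|\leq\delta\int|f|\,|db| .
\end{equation}

\emph{Step 2: a three-annulus inequality.} Let $\mathcal E_j=\min_{p\in B}\|F_A-F_p\|_j$, attained at $p_j$. Comparing with $p_0$ and using \eqref{eq:strict}, we get $\mathcal E_j\leq C\ep$ and $|p_j-p_0|\leq C\ep$. Since consecutive annuli overlap, \eqref{eq:strict} also gives
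\begin{equation}\label{eq:pj}
|p_{j+1}-p_j|\leq C(\mathcal E_j+\mathcal E_{j+1}).
\end{equation}
Fix $j\geq j_0+N$. Put $S_j=\sum_{|i-j|\leq N}\mathcal E_i$ and $D=\bigcup_{|i-j|\leq N}D_i$. Then $f=F_A-F_{p_j}$ satisfies $\|f\|_i\leq C_NS_j$ for $|i-j|\leq N$.

Let $f''$ be the orthogonal projection of $f$ in $L^2(D)$ onto the closure of $\{db: b\in C_c^\infty(D)\}$. By \eqref{eq:almost}, $\|f''\|_i\leq C_N\delta S_j$. The form $f'=f-f''$ is weakly closed and coclosed, hence smooth, and its periods vanish. Lemma \ref{lem:maxwell} gives $f'=\ell(x)+f_++f_-$ with $|x|\leq C_NS_j\leq C_N\ep$. So $p_j+x\in B$, and by \eqref{eq:strict},
\[
\mathcal E_j\leq\|F_A-F_{p_j+x}\|_j\leq\|f_+\|_j+\|f_-\|_j+C_N\delta S_j .
\]
By orthogonality, $\|f_+\|_j\leq2^{-\kappa N}\|f_+\|_{j+N}$ and $\|f_-\|_j\leq2^{-mN}\|f_-\|_{j-N}$. Orthogonality and \eqref{eq:strict} also give
\[
\|f_\pm\|_{j\pm N}\leq\|f'-\ell(p_{j\pm N}-p_j)\|_{j\pm N}\leq\mathcal E_{j\pm N}+C_N\delta S_j .
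\]
Therefore
\begin{equation}\label{eq:three}
\mathcal E_j\leq2^{-\kappa N}\mathcal E_{j+N}+2^{-mN}\mathcal E_{j-N}+C_N\delta\sum_{|i-j|\leq N}\mathcal E_i .
\end{equation}

\emph{Step 3: iteration.} Let $\mathcal B_j=K2^{-(m-1)j}+\eta\,2^{\kappa j/2}$ with $K,\eta>0$. Choose $N$ large and then $\delta$ small, so that substituting $\mathcal B$ for $\mathcal E$ in the right side of \eqref{eq:three} gives at most $\frac12\mathcal B_j$. This choice is independent of $K$ and $\eta$. Choose $K$ so that $\mathcal E_j\leq K2^{-(m-1)j}$ for $j_0\leq j<j_0+N$.

As $\mathcal E_j$ is bounded, $\mathcal E_j/\mathcal B_j\to0$. If the maximum of this ratio exceeded $1$, it would be attained at some $j\geq j_0+N$, contradicting \eqref{eq:three}. Letting $\eta\to0$ gives $\mathcal E_j\leq K2^{-(m-1)j}$. By \eqref{eq:pj}, $p_j$ converges at the same rate to some $p$, and \eqref{eq:strict} completes the proof.
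\end{proof}

The next lemma also applies when $\xi\notin\cU_k$. This is how we shall exclude the two rays.

\begin{Lemma}\label{lem:compare}
Let $A$ be minimising and $p=(\xi,Y)\in\cQ$. Let $\tilde A$ be a connection over $M\setminus Z$ which equals $A_p$ for $r\leq R_1$ and equals $A$ for $r\geq R_2$, where $0<R_1<R_2$. Then
\[
\int_{r<R_2}W_\xi(F_A)\leq\int_{R_1<r<R_2}W_\xi(F_{\tilde A}) .
\]
\end{Lemma}

\begin{proof}
If $\xi\in\cU_k$, then $\tilde A$ extends to $M$ and is a compactly supported variation of $A$. Since $A$ is minimising and $V-W_\xi$ is a calibration, $\int_{r<R_2}W_\xi(F_A)\leq\int_{r<R_2}W_\xi(F_{\tilde A})$. Now use $W_\xi(F_p)=0$.

In general, take $p'=(\xi',Y)\to p$ with $\xi'\in\cU_k$. Apply the first case to $\tilde A+\chi(A_{p'}-A_p)$, where $\chi$ is a fixed cut-off equal to $1$ for $r\leq R_1$ and to $0$ for $r\geq R_2$. Then pass to the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (1)]
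Let $p=(\xi,Y)$ be given by Proposition \ref{prop:decay}. Put $a=A-A_p$ and $f=da$. On the end, $f$ is bounded and $\int_{D_j}|f|^2=O(2^{(2-m)j})$.

\emph{Step 1: $F_A$ has type $\xi$.} On $D_j$ write $f=dr\w f_1(r)+f_2(r)$, and let $\mathcal G$ be the Green operator of $\Sigma$. For each $R$, the form $\int_R^rf_1\,dr+d_\Sigma^*\mathcal Gf_2(R)$ is a primitive of $f$. Averaging over $R$ gives a primitive $b_j$ with $\|b_j\|\leq C2^j\|f\|$ in both $L^2(D_j)$ and $L^\infty(D_j)$. As $b_1(\Sigma)=0$, we have $a=b_j+d\gamma_j$ on $D_j$ for a function $\gamma_j$.

Let $\chi_j$ increase from $0$ to $1$ across $D_j$, with $|d\chi_j|\leq C2^{-j}$. Define
\[
a_j=a-\chi_jb_j-d(\chi_j\gamma_j)\quad\text{on }D_j ,
\]
and extend it by $a$ inside and by $0$ outside. Then $\tilde A=A-a_j$ is as in Lemma \ref{lem:compare}, and $F_{\tilde A}=F_p+d(\chi_jb_j)$ on $D_j$. The function $W_\xi$ is smooth, non-negative and zero at $F_p$, so it vanishes there to second order. Hence
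\[
\int_{r<2^j}W_\xi(F_A)\leq C\int_{D_j}|d(\chi_jb_j)|^2\leq C\int_{D_j}|f|^2\longrightarrow0 .
\]
Thus $W_\xi(F_A)=0$ on $M$. By Lemma \ref{lem:type} (2), $\Theta_u(F_A)$ is a constant in $n\al+\pi\Z$. Near infinity $F_A$ is $C\ep$-close to $\om_\xi$, so for small $\ep$ this constant is $n\al$. Therefore $F_A$ has type $\xi$.

\emph{Step 2: $\xi\in\cU_k$.} Suppose that $s>0$ and $u=\pm u_0$. By Lemma \ref{lem:type} (3), $\cos\al\,\om_u+\sin\al\,F_A$ is a K\"ahler form for $J_u$. Its class is $\pm(c'/c)[\om_u]$, with $c'$ as in \eqref{eq:t}. Integrating over a line in $Z$ gives $\pm c'>0$, which says that $\xi\in\cU_k$.

\emph{Step 3: $F_A=F_p$.} Now $f$ is a smooth $(1,1)$-form for $J_u$ on all of $M$, and it lies in $L^2\cap L^\infty$. It is the $L^2$-limit of the forms $da_j$, and the $a_j$ have compact support.

Since $M$ is Ricci-flat with Euclidean volume growth, its Green function is bounded by $Cd(x,y)^{2-m}$ \cite{LiYau}. As $m>4$, this kernel is integrable near the diagonal and square integrable away from it. So the Green potential of the trace of $f$ is a smooth function $\vp$ with $\Delta\vp=\la f,\om_u\ra$ and $\vp\to0$ at infinity.

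There are no non-zero $L^2$ harmonic functions on $M$, so there are $\vp_i\in C_c^\infty$ with $\Delta\vp_i\to\Delta\vp$ in $L^2$. By the kernel bound, $\vp_i\to\vp$ locally in $L^2$. For compactly supported $\psi$ we have $\|dd^c\psi\|_{L^2}=\|\Delta\psi\|_{L^2}$. Hence $dd^c\vp_i\to dd^c\vp$ in $L^2$, and $f-dd^c\vp$ is an $L^2$-limit of differentials of compactly supported forms. It is also a closed primitive $(1,1)$-form, so it is coclosed. Therefore it vanishes.

We now have $\Theta_u(F_p+dd^c\vp)=n\al=\Theta_u(F_p)$, and so
\[
\tr\Big(\int_0^1\big(1-(F_p+t\,dd^c\vp)^2\big)^{-1}dt\ \nabla^2\vp\Big)=0 .
\]
This equation is elliptic and $\vp\to0$ at infinity. By the maximum principle $\vp=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (2)]
By construction and Lemma \ref{lem:asym}, (c) implies (a) and (b). If (b) holds, then part (1) gives $F_A=F_p$ with $F^0_p=\om^0_\xi$. So $p=(\xi,0)$ by Lemma \ref{lem:asym} (3). It remains to show that (a) implies (b).

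After averaging we may assume that $A$ is invariant. For $R>0$, the preimage of $\{r=R\}$ in $\cN$ is the Stiefel manifold $\U(n+1)/\U(n-1)$. Its invariant $1$-forms have the basis $\la iq,dq\ra,\lm_1,\lm_2,\lm_3$. So the restriction of $A$ to it is $\lm_{\eta(R)}$ plus a multiple of $\la iq,dq\ra$. Here $\eta(R)\in\R^3$ is continuous in $R$, and the multiple is fixed by $A(iq)=k$. For $Y=0$ we have
\[
\hat F_\tau=\frac{(1+\tau^2)J_\xi+\tau(1+|\xi|^2)\,i}{1-\tau^2|\xi|^2}.
\]
So the vector corresponding to $A_{\xi,0}$ is $\frac{1+\tau^2}{1-\tau^2|\xi|^2}\,\xi$, and the scalar factor is at least $1$. By the intermediate value theorem along each ray, there is $\xi(R)$ such that $A$ and $A_{\xi(R),0}$ have the same restriction to $\{r=R\}$.

Near this hypersurface, $A-A_{\xi(R),0}$ is the sum of an exact form and a form of size $O(|r-R|)$. Cutting these off in $\{R-\delta<r<R\}$ gives a connection $\tilde A$ as in Lemma \ref{lem:compare}, whose curvature there is bounded independently of $\delta$. Letting $\delta\to0$ shows that $W_{\xi(R)}(F_A)=0$ on $\{r<R\}$.

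Apply Lemma \ref{lem:type} (2) at a fixed point of $Z$. It shows that $O(\om_{\xi(R)})$ is independent of $R$ up to sign. So either $\xi(R)=0$ for all $R$, or $\xi(R)$ takes at most two values $\xi$ and $-\xi/|\xi|^2$. Since $\eta(R)$ is continuous and is a positive multiple of $\xi(R)$, the vector $\xi(R)$ is a constant $\xi$. Hence $F_A=F_{\xi,0}$ on $M\setminus Z$, and (b) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
By Theorems \ref{thm:family} and \ref{thm:main}, the $\om_u$-dHYM connections correspond to the $\al\in(-\pi,\pi)$ with $n\al\equiv\theta$ mod $\pi$ and $\tan(\al/2)u\in\cU_k$. For $u\neq\pm u_0$ the last condition always holds. For $u=u_0$ it reads $|\al-\arctan(k/c)|<\pi/2$. So $n\al$ ranges over an open interval of length $2n\pi$ or $n\pi$ respectively, and (1) follows.

For (2), intersect $\cU_k$ with the line $\R v$ and with the unit circle in $v^\perp$. The line meets $\cU_k$ in an open interval. The circle can leave $\cU_k$ only at $\pm u_0$, and $\pm u_0\in\cU_k$ exactly when $\pm k>0$.
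\end{proof}

\begin{Rem}\label{rem:compare}
In \cite[Theorem 1.2]{Fowdar} the hyper-holomorphic connection is listed as an isolated component. It is in fact the interior point $\xi=0$ of the interval above, and it is a limit of the families in \cite{Fowdar} as their parameter $C$ tends to infinity. At the exceptional phase for $\om_{u_0}$ and $n=2$, three branches are found in \cite{Fowdar}. Two of them correspond to boundary points of $\cU_k$, so they do not extend smoothly across $Z$.
\end{Rem}

\section{Deformed instantons outside the family}\label{sec:exotic}

In this section we prove Theorem \ref{thm:exotic} by deforming a hyper-holomorphic connection with large curvature. Let $P$ be the projection onto the coordinate $q_0$ of $\HH^{n+1}$. For $T>0$ put
\[
Y=\sqrt T\big(P-\tfrac1{n+1}\big),\qquad F_*=F_{0,Y},\qquad G=1-F_*^2,\qquad V_*=V(F_*).
\]
For any unit $u$, the derivative of $\vp\mapsto\Theta_u(F_*+dd^c\vp)$ at $0$ is
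\begin{equation}\label{eq:L}
L\vp=\tr(G^{-1}\nabla^2\vp)=V_*^{-1}\,\mathrm{div}(V_*G^{-1}\nabla\vp).
\end{equation}
The second equality holds because $V_*L\vp\vol=dd^c\vp\w\mathrm{Re}(\om_u+iF_*)^{2n-1}/(2n-1)!$, and the last factor is closed. Let $L^0$ be the corresponding operator on the cone.

\begin{Prop}\label{prop:root}
If $T$ is large enough, then $L^0$ has a non-zero homogeneous solution of some degree $\be_1\in(0,2)$.
\end{Prop}

\begin{proof}
We work on $M_0$ and drop the superscripts.

\emph{Step 1: reduction to the link.} Here $F_*=\nabla X$ and $F_*E=X$, where $X=X_Y$. Put $\varrho^2=r^2+|X|^2$ and $\psi=\varrho^2/r^2$. Then $GE=E-\nabla_XX=\varrho\nabla\varrho$. So for a function $h$ of degree $0$, \eqref{eq:L} gives
\[
L(\varrho^\be h)=\varrho^{\be-2}\big(\be(\be+m-2)h+\cL h\big),\qquad\cL h:=\varrho^2Lh .
\]
The operator $\cL$ on $\Sigma$ is elliptic and non-positive, and its kernel consists of the constants. It is self-adjoint for the probability measure $\mathfrak m$ proportional to $V_*\psi^{-2n}\vol_\Sigma$. It suffices to show that the first positive eigenvalue of $-\cL$ is less than $2m$.

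Take $h=1/\psi$ and put $\sigma=\frac14\tr G^{-1}$. Since $\varrho^2h=r^2$ and $\nabla^2r^2=2g_0$, we have $\cL h+2mh=8\sigma$. If $\bar h$ is the mean of $h$, then
\[
\int(h-\bar h)(\cL+2m)(h-\bar h)\,d\mathfrak m=8\Cov(h,\sigma),
\]
where $\Cov$ is the covariance for $\mathfrak m$. So it suffices to show that $\Cov(h,\sigma)>0$.

\emph{Step 2: explicit formulae.} Let $|q|=1$, $t=|q_0|^2$ and $x=1-2t$. The condition $\mu(q)=0$ says that $q=q^1+q^2j$ with $q^1,q^2\in\C^{n+1}$ orthogonal and of equal length. Then $2t$ is the squared length of the projection of the basis vector $e_0$ onto their span. This plane is uniformly distributed, so $\vol_\Sigma$ pushes forward to a multiple of $tx^{n-2}dt$ on $[0,\frac12]$.

By \eqref{eq:hh}, $F_*=\sqrt T\,\Pi\,i(P-t)\,\Pi$. Let $0<t<\frac12$, and use the right action of $\Sp(1)$ to make $q_0=\sqrt t$. The quaternionic span of $q,iq,e_0$ is preserved by $i$ and $P$. Let $q'$ be the unit vector in it which is quaternionically orthogonal to $q$ and $iq$ and has $q'_0=\sqrt x$. Then $iq'=q'i$. In the basis $q,q'$, the operator $\Pi\,i(P-t)\,\Pi$ has the matrix
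\[
i\begin{pmatrix}t&\sqrt{tx}\\ \sqrt{tx}&x-t\end{pmatrix}.
\]
The real matrix here has trace $x$ and determinant $-t^2$. On the remaining $n-2$ horizontal quaternionic dimensions the operator is $-ti$. With $y=1+Tt^2$ and $D=y^2+Tx^2$, we obtain
\[
\psi=1+Tt(1-t),\qquad V_*=Dy^{n-2},\qquad\sigma=\frac{2y+Tx^2}{D}+\frac{n-2}{y}=n-1+\frac1D-K,
\]
where
\[
K=\frac{T^2t^4}{D}+(n-2)\frac{Tt^2}{y}.
\]
Both terms of $K$ are non-decreasing in $t$, and $h$ is decreasing.

\emph{Step 3: estimates.} Implied constants depend only on $n$, and $T$ is large. We have $y\leq\psi$, $\psi\geq1+Tt/2$ and $T/2\leq D\leq3T\psi$. The density of $\mathfrak m$ is proportional to $\mathsf w=tx^{n-2}y^{n-2}D\psi^{-2n}$. It satisfies $\mathsf w\lesssim Tt(1+Tt)^{-3}$ everywhere, and $\mathsf w\gtrsim Tt$ for $t\leq3/T$. Hence $\int\mathsf w\,dt$ is comparable to $1/T$, and
\[
\int t\,d\mathfrak m\lesssim\frac{\log T}{T}.
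\]
Also, the intervals $I_1=[0,1/T]$ and $I_2=[2/T,3/T]$ have measure $\gtrsim1$. If $n=2$, then $\mathsf w\gtrsim T^{-2}$ on $I_3=[\frac14,\frac12]$, so $\mathfrak m(I_3)\gtrsim1/T$.

We use the formula
\[
\Cov(f_1,f_2)=\tfrac12\iint\big(f_1(t)-f_1(t')\big)\big(f_2(t)-f_2(t')\big)\,d\mathfrak m\,d\mathfrak m ,
\]
whose integrand is non-negative when $f_1$ and $f_2$ are both non-increasing. We have $h\geq\frac12$ on $I_1$ and $h\leq\frac25$ on $I_2\cup I_3$. If $n\geq3$, the values of $K$ on $I_2$ exceed those on $I_1$ by $\gtrsim1/T$. If $n=2$, the values on $I_3$ exceed those on $I_1$ by $\gtrsim1$. In both cases $\Cov(h,-K)\gtrsim1/T$.

Finally, $D'\geq-4T$, so $1/D-16t/T$ is non-increasing. As $0<h\leq1$, this gives
\[
\Cov(h,1/D)\geq\frac{16}T\Cov(h,t)\geq-\frac{16}T\int t\,d\mathfrak m\gtrsim-\frac{\log T}{T^2}.
\]
Adding the two estimates shows that $\Cov(h,\sigma)>0$ for large $T$.
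\end{proof}

Fix such a $T$, and fix $\gamma\in(0,1)$. Let $C^{l,\gamma}_\be$ be the usual weighted H\"older space of sections that are $O(r^\be)$. We use the following standard theory \cite{LM,MP}. Consider an elliptic operator of order $d$ on $M$ which converges at a polynomial rate to a homogeneous elliptic operator on $M_0$. It is Fredholm from $C^{d,\gamma}_\be$ to $C^{0,\gamma}_{\be-d}$ for all $\be$ outside a discrete set, namely the real parts of the degrees of homogeneous solutions on $M_0$. Its cokernel is the kernel of its formal adjoint in weight $d-m-\be$. When $\be$ crosses a point of the discrete set, the index increases by the dimension of the corresponding space of solutions on $M_0$.

We fix $\be\in(\be_1,2)$ outside the discrete sets of the finitely many operators used below.

\begin{Lemma}\label{lem:kernel}
The map $L:C^{2,\gamma}_\be\to C^{0,\gamma}_{\be-2}$ is surjective, and its kernel contains a non-constant function $\vp_0$. Every harmonic function in $C^{2,\gamma}_\be$ is constant.
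\end{Lemma}

\begin{proof}
Both $L$ and $\Delta$ are formally self-adjoint, for $V_*\vol$ and $\vol$ respectively. By the maximum principle they are injective in negative weights. So they are isomorphisms for weights in $(2-m,0)$ and surjective for generic positive weights. The dimension of each kernel in weight $\be$ is therefore the number of independent homogeneous solutions on $M_0$ with degrees in $[0,\be)$. For $L$ this is at least $2$, by Proposition \ref{prop:root}.

Let $\vp$ be a homogeneous harmonic function on $M_0$ with degree in $(0,2)$. For each unit $w$, the form $dd^c_w\vp$ is exact and coclosed, with rate in $(-2,0)$. So it vanishes by Lemma \ref{lem:maxwell}. Then $\nabla^2\vp$ is anti-invariant under each of $J_1,J_2,J_3$, so it is zero. As $M_0$ has no parallel vector fields, $\vp=0$. Hence the kernel of $\Delta$ is one-dimensional.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exotic} (1)]
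Since $\be<2$, the map $\vp\mapsto\Theta_u(F_*+dd^c\vp)$ is smooth from $C^{2,\gamma}_\be$ to $C^{0,\gamma}_{\be-2}$, and it vanishes at $0$. By Lemma \ref{lem:kernel} and the implicit function theorem, its zero set contains a curve $\vp_\tau$ through $0$ with tangent $\vp_0$. The functions $\vp_\tau$ are smooth by elliptic regularity. The connections $A_{0,Y}+d^c\vp_\tau$ are $\om_u$-dHYM with phase $1$, and their curvatures are $F_*+O(r^{\be-2})$. As $\Delta\vp_0\neq0$, these curvatures are distinct for small $\tau$.

Suppose that one of them has type $\xi$. Its vector $\mathbf t$ tends to $0$ at infinity, so $\xi=0$ by Lemma \ref{lem:type} (1). Then $dd^c\vp_\tau$ is hyper-holomorphic, so $\vp_\tau$ is harmonic and hence constant. This forces $\tau=0$. So the connections with small $\tau\neq0$ are not in the family.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exotic} (2)]
Choose $u\perp v$ and let $d^c=d^c_u$. Then $\Phi_v=\frac12\om_u^2+\mathrm{Re}\,\Omega$ for a parallel $J_u$-holomorphic volume form $\Omega$. Let $\epsilon$ be the real parallel unit spinor of $\Phi_v$, so that $\cC_{\Phi_v}(F)=\la e^F\epsilon,\epsilon\ra$. Let $\mathcal F(F)$ be the component of $\Gamma(F)\epsilon$ in the rank $7$ bundle of real spinors of the same chirality orthogonal to $\epsilon$. By \eqref{eq:cayley}, the deformed $\Spin(7)$-instanton equations are equivalent to $\mathcal F(F)=0$. For small $t\in\R$ consider the smooth map
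\[
\mathcal H(t,a)=\big(d^*a,\ \mathcal F(F_{tv,Y}+da)\big),\qquad a\in C^{1,\gamma}_{\be-1},
\]
with values in $C^{0,\gamma}_{\be-2}$. By Theorem \ref{thm:family} (2), $\mathcal H(t,0)=0$.

\emph{Step 1: the linearisation.} The variation of $O(F)$ in a direction $f$ satisfies
\[
O^{-1}\delta O=2(1+F)^{-1}f(1-F)^{-1}.
\]
As a $2$-form, the right side is twice the pull-back of $f$ by $(1-F)^{-1}$. So, up to a bundle isomorphism, the derivative of $\mathcal H$ in $a$ at $(0,0)$ is the elliptic operator
\[
\mathcal Da=(d^*a,\ \pi'_7\,da).
\]
Here $\pi_7'$ is the projection onto $\Lambda^2_7$ for $\Phi'=(1-F_*)^*\Phi_v$, whose metric is $G$. The map $1-F_*$ is $J_u$-linear with complex determinant $V_*$. Hence $\Phi'=\frac12\om'^2+V_*\mathrm{Re}\,\Omega$, where $\om'=G(J_u\cdot,\cdot)$, and $\vol_G=V_*^2\vol$.

An element of $\Lambda^2_7$ for $\Phi'$ has the form $\chi\om'+\sigma$, where $\sigma$ has type $(2,0)+(0,2)$ and $*_G\sigma=\frac12V_*\,\sigma\w\mathrm{Re}\,\Omega$. Thus
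\begin{equation}\label{eq:pair}
\la\om',dd^c\vp\ra_G=L\vp,\qquad\la\sigma,f\ra_GV_*\vol=\tfrac12\,\sigma\w f\w\mathrm{Re}\,\Omega .
\end{equation}
In particular $a_0=d^c\vp_0$, which is coclosed, lies in the kernel of $\mathcal D$.

\emph{Step 2: $\mathcal D$ is surjective.} An element of the cokernel is a smooth pair $(\chi_0,\chi\om'+\sigma)$ of size $O(r^{-6-\be})$ such that
\[
\int\chi_0\,d^*a\vol+\int\la\chi\om'+\sigma,da\ra_GV_*\vol=0
\]
for all compactly supported $a$. Taking $a$ exact gives $\Delta\chi_0=0$, so $\chi_0=0$. Taking $a=d^c\vp$ gives $L\chi=0$, so $\chi=0$. By \eqref{eq:pair} we are left with $d\sigma\w\mathrm{Re}\,\Omega=0$, that is, $\bar\partial\sigma^{0,2}=0$.

On the complete Ricci-flat K\"ahler manifold $M$, an $L^2$ harmonic $(0,2)$-form is parallel by the Bochner formula, and hence zero. By the $L^2$ Hodge decomposition, $\sigma^{0,2}$ is the $L^2$-limit of $(da_i)^{0,2}$ for some compactly supported real $1$-forms $a_i$. Therefore
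\[
\int|\sigma|_G^2V_*\vol=\tfrac12\lim\int\sigma\w da_i\w\mathrm{Re}\,\Omega=0 ,
\]
and $\sigma=0$.

\emph{Step 3: conclusion.} The implicit function theorem gives solutions $a(t,\tau)$ of $\mathcal H=0$ for small $t$ and $\tau$, with $a(t,0)=0$ and $\partial_\tau a(0,0)=a_0$. They are smooth by elliptic regularity. So $A_{tv,Y}+a(t,\tau)$ is a deformed $\Spin(7)$-instanton for $\Phi_v$, and its curvature $F$ is bounded.

The form $da_0$ does not commute with $J_v$. Otherwise it would commute with both $J_u$ and $J_v$, so it would be hyper-holomorphic and $\vp_0$ would be harmonic. Fix a small $\tau\neq0$, and then a much smaller $t\neq0$. Then $da(t,\tau)$ does not commute with $J_v$. Since $F_{tv,Y}$ does, $F$ does not.

On the other hand, $\mathbf t(F)-\mathbf t(F_{tv,Y})\to0$ at infinity, and $\mathbf t(F_{tv,Y})$ is a multiple of $v$ of length at least $4|t|$. So $F$ cannot commute with $J_w$ for any $w\neq\pm v$ either.
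\end{proof}

\section{Deformed $\Spin(7)$-instantons on the Bryant-Salamon manifold}\label{sec:BS}

We now consider the complete metric of \cite{BS} on the spinor bundle of $S^4$, in the notation of \cite[Section 6]{Fowdar}. Thus $r$ is the norm on the fibres and $c>0$ is a constant. The forms $\theta_2,\theta_3,\theta_4$ are the components of the $\Sp(1)$ connection form of the unit sphere bundle, and the forms $r^2\theta_i$ extend smoothly across the zero section.

Let $(C_2,C_3,C_4)$ be a unit vector. By \cite[Proposition 6.1]{Fowdar} and the discussion after \cite[Theorem 6.2]{Fowdar}, the connection $A=p(r)\sum C_i\theta_i$ is a deformed $\Spin(7)$-instanton on $\{r>0\}$ if and only if
\begin{equation}\label{eq:BS}
\big((9r^2+10c)p^2+100r^2(r^2+c)^{6/5}\big)p'-40r(3r^2+5c)(r^2+c)^{1/5}p+2rp^3=0 .
\end{equation}
This equation is singular at $(r,p)=(0,0)$, but a substitution removes the singularity.

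\begin{proof}[Proof of Theorem \ref{thm:BS}]
Put $t=r^2$ and $p=t(t+c)^{-2/5}b(t)$. The terms linear in $b$ without a derivative cancel. Using $(9t+10c)(3t+5c)+5t(t+c)=2(4t+5c)^2$, equation \eqref{eq:BS} becomes
\[
\big(t(9t+10c)b^2+100(t+c)^2\big)\frac{db}{dt}=-\frac{2(4t+5c)^2}{5(t+c)}\,b^3 .
\]
This ODE is regular for all $t\geq0$. The solution with $b(0)>0$ is positive and decreasing, so it is smooth on $[0,\infty)$. Hence
\[
A=(r^2+c)^{-2/5}\,b(r^2)\sum C_i\,r^2\theta_i
\]
is smooth on the whole spinor bundle, and it solves the equations everywhere by continuity. Its curvature along the zero section is non-zero and determines the vector $b(0)(C_2,C_3,C_4)\in\R^3\setminus\{0\}$. This gives the required family.
\end{proof}

\end{document}
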